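\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}

\begin{document}

\title{A short proof of the noncommutative MMP for blowup surfaces}
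\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karube showed that the semiorthogonal decompositions of the blowup of a surface at a point
come from quasi-convergent paths which start in the geometric chamber and solve the truncated
quantum differential equation. We give a short proof. When the structure sheaf of the
exceptional curve has small mass, glued stability conditions satisfy a uniform support
property, and Bridgeland's deformation theorem carries them into the geometric chamber.
No heart has to be constructed on the wall, and the starting point of the path can be prescribed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
On a smooth projective surface, a step of the minimal model program is the contraction
$f\colon X\to Y$ of a $(-1)$-curve $C$ to a point $p$. By Orlov \cite{Orl93}, it gives a
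semiorthogonal decomposition $\dD^b(X)=\langle \oO_C(-1),f^*\dD^b(Y)\rangle$. Put
$\dD_k=f^*\dD^b(Y)\otimes\oO_X(-kC)$. The iterated mutations of Orlov's decomposition are
\begin{equation}\label{eq:sod}
 \langle \dD_k,\oO_C(k)\rangle\quad\text{and}\quad\langle \oO_C(k-1),\dD_k\rangle,
 \qquad k\in\bbZ .
\end{equation}

Halpern-Leistner's noncommutative minimal model program \cite{HL23} predicts that such
decompositions arise from \emph{quasi-convergent paths} in the space $\Stab(X)$ of Bridgeland
stability conditions. The central charges along the path should come from the truncated
quantum differential equation of $f$. Karube \cite[Section 2.3]{Kar24} computed this equation
and obtained from it the scalar equation
\begin{equation}\label{eq:qde}
 \frac{d}{dt}\Bigl(t\frac{dg}{dt}\Bigr)=\lambda t\frac{dg}{dt},
 \qquad \lambda\in\bbR\oplus i[-1,1].
\end{equation}
Let $U(X)$ be the normalized geometric chamber. It consists of the stability conditions for
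which every skyscraper sheaf is stable of phase $1$ and has central charge $-1$.

\begin{question}[cf.\ {\cite[Proposal III]{HL23}}]
Is each decomposition \eqref{eq:sod} induced by a quasi-convergent path which starts in
$U(X)$ and whose central charge solves \eqref{eq:qde}?
\end{question}

The main theorem of \cite{Kar24} says that it is. Our aim is a simpler proof.

\subsection{Main results}
The central charge of $\sigma\in U(X)$ has the form
\begin{equation}\label{eq:Z}
 Z=-\ch_2+(B+iH).\ch_1+(\alpha-i\beta)\ch_0
\end{equation}
with $\alpha,\beta\in\bbR$ and $B,H\in\NS(X)_\bbR$, and one stays in $U(X)$ when $\alpha$ is
increased. For $s\in\bbC$ we write $\ch_1^{sC}=\ch_1-sC\ch_0$.

\begin{thm}[Section \ref{sec:proof}]\label{thm:main}
Let $f\colon X\to Y$ be the blowup of a smooth projective surface at a point. Fix $T_0\ge1$,
any $\sigma\in U(X)$, and any one of the decompositions \eqref{eq:sod}. Then there are
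$s\in\bbC$, a parameter $\lambda$ with $|\lambda|<1$, and a solution $g$ of \eqref{eq:qde}
such that
\begin{equation}\label{eq:path}
 Z_t(E)=Z_\sigma(E)+g(t)\,\ch_1^{sC}(E).C,\qquad t\ge T_0,
\end{equation}
lifts to a quasi-convergent path which starts at $\sigma$ and induces the given
decomposition. Moreover:
\begin{enumerate}
\item one can take $s=0$ if $\alpha$ is large enough in terms of $\beta,B,H$ and $k$;
\item one can take $s\in\bbR$ if $\sigma$ is any of the usual stability conditions
$\sigma_{B,H}$.
\end{enumerate}
\end{thm}

Each function $Z_t(E)$ solves \eqref{eq:qde}, so this contains \cite[Theorem 5.16]{Kar24},
where the starting point is produced by the construction. That construction also uses a
twisted Chern character, but the statement in the introduction, \cite[Theorem 1.2]{Kar24},
is written with $s=0$. Part (1) gives this untwisted form for every decomposition and an open
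set of starting points. If one asks for $s=0$ together with an arbitrary starting point and an
arbitrary decomposition, the statement is false (Proposition \ref{prop:counter}). So the twist
in Theorem \ref{thm:main} cannot be dropped.

The difficulty is to pass from $U(X)$ to the stability conditions glued along
$\langle f^*\dD^b(Y),\oO_C\rangle$. We cross the wall between them from the glued side
(Theorem \ref{thm:cross}). A stable object of the glued heart is an extension of some $f^*F$
by copies of a shift of $\oO_C$. If $F\neq0$, the number of copies is at most
$\dim\Hom(F,\oO_p)$, and a Koszul complex bounds this by a multiple of the mass of $F$.
When $\oO_C$ has small mass, these copies hardly change the central charge. Hence the support
property holds uniformly up to the wall, and the deformation theorem takes us across. It then
suffices to choose a solution of \eqref{eq:qde} along which $Z_t(\oO_C)$ spirals into $0$.

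\subsection{Relation to existing work}
The program was proposed, and carried out for $\bbP^1$, in \cite{HL23}. For Fano varieties see
\cite{Zul24,KRZ26}. For blowups of surfaces, the only earlier proof we know is Karube's; the
equivariant version in \cite{WZ26} takes it as input. The plan of following an exponential
integral through a wall of $U(X)$ into a gluing region is his. Quasi-convergent paths inside
gluing regions go back to \cite{HLJR}.

Karube starts from stability conditions on the wall. These were constructed by Toda
\cite{Tod13} and Tramel--Xia \cite{TX22} by tilting with respect to a class which is only nef,
and they need their own proof of the support property (see also \cite{Vil25,Zha25}). He then
compares their hearts with hearts glued along recollements, and studies two gluing regions and
the wall between them. We use none of these results. Our inputs are the deformation theorem,
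Dell's description of the geometric chamber \cite{Del25} and the gluing theorem of
Collins--Polishchuk \cite{CP10}, all three of which \cite{Kar24} also uses, together with the
triangle inequality for mass \cite{Ike21}.

Lemma \ref{lem:mass} is an instance of a mass-Hom bound in the sense of
Halpern-Leistner--Robotis \cite{HLR25}. It is known \cite[Proposition 7.6]{LLL26}, and we
include a direct proof. The support property for glued stability conditions is proved in
\cite{Kar24,EH26} from a gap between phases. That gap closes at the wall, and the point of
Lemma \ref{lem:support} is that its constant does not degenerate there. Objects of vanishing
mass are studied in general in \cite{BPPW22}. The last step of Theorem \ref{thm:cross} is a
standard wall-crossing argument, as in \cite{Bri08,BM11}.

\subsection{Notation and conventions}
We work over $\bbC$, and all functors are derived. We write $\Lambda_V$ for the numerical
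Grothendieck group of a smooth projective surface $V$. Stability conditions are numerical and
satisfy the support property on $\Lambda_V$. For a stability condition $\sigma$, we denote by
$Z_\sigma$, $\pP_\sigma$, $m_\sigma$ and $\phi^\pm_\sigma$ its central charge, slicing, mass
and extremal Harder--Narasimhan (HN) phases. The \emph{stable factors} of an object are the
Jordan--H\"older factors of its HN factors. Throughout, $S=\oO_C$.

\section{Preliminaries}

\subsection{Stability conditions}
By \cite[Proposition 8.1]{Bri07}, the topology of $\Stab(V)$ comes from the generalized metric
\[
 d(\sigma,\sigma')=\sup_{E\neq0}\Bigl\{|\phi^+_\sigma(E)-\phi^+_{\sigma'}(E)|,\
 |\phi^-_\sigma(E)-\phi^-_{\sigma'}(E)|,\
 \Bigl|\log\frac{m_\sigma(E)}{m_{\sigma'}(E)}\Bigr|\Bigr\}.
\]
In particular $d$ is finite on connected subsets. For an exact triangle $E'\to E\to E''$ we
have $m_\sigma(E)\le m_\sigma(E')+m_\sigma(E'')$ by \cite[Proposition 3.3]{Ike21}.
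Fix a Euclidean norm on $\Lambda_V\otimes\bbR$, and give central charges the operator norm.

\begin{thm}[{\cite{Bri07}, \cite[Theorem 1.2]{Bay19}}]\label{thm:deform}
The map $\sigma\mapsto Z_\sigma$ is a local homeomorphism. If $|Z_\sigma(E)|\ge r\|E\|$ for all
$\sigma$-semistable $E$, then it has a continuous section through $\sigma$ over the open ball
of radius $r$ about $Z_\sigma$.
\end{thm}

The second assertion is Bayer's covering statement for the quadratic form
$|Z_\sigma(v)|^2-r^2\|v\|^2$, which is negative definite on the kernel of every central charge
in the ball. The next lemma is standard (cf.\ \cite[Section 9]{Bri08}).

\begin{lem}\label{lem:near}
Fix $\sigma\in\Stab(V)$ and $M>0$. If $\sigma'$ is close enough to $\sigma$, then for every
$E\in\pP_\sigma(1)$ of mass at most $M$, the $\sigma'$-stable factors of $E$ lie in
$\pP_\sigma(1)$. In particular, if such an $E$ is $\sigma$-stable, it is $\sigma'$-stable.
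\end{lem}

\begin{proof}
Let $d(\sigma,\sigma')<\eta\le1$, and let $G$ be a $\sigma$-HN factor of a $\sigma'$-stable
factor of $E$. Then $|Z_\sigma(G)|\le e^2M$, and the phase of $G$ is within $2\eta$ of $1$.
By the support property, the first bound leaves finitely many classes for $G$. So the phase
of $G$ is $1$ once $\eta$ is small.
\end{proof}

\subsection{Stability conditions on surfaces}
A central charge on $V$ is \emph{normalized} if it has the form \eqref{eq:Z}. If $H^2>0$, we put
\[
 \nu(Z)=\alpha+\frac{B^2}{2}-\frac{(\beta-H.B)^2}{2H^2}.
\]

\begin{thm}[{\cite[Theorem 5.10]{Del25}}]\label{thm:geom}
The map $\sigma\mapsto Z_\sigma$ is a homeomorphism from $U(V)$ onto a connected open set
$\Omega(V)$ of normalized central charges, with the following properties.
\begin{enumerate}
\item If $Z\in\Omega(V)$, then $H$ is ample and $Z+a\ch_0\in\Omega(V)$ for all $a\ge0$.
\item If $H$ is ample and $\nu(Z)>0$, then $Z\in\Omega(V)$.
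\end{enumerate}
\end{thm}

Indeed, Dell shows that $\Omega(V)$ is the locus where $H$ is ample and $\alpha$ exceeds the
Le Potier function, which depends only on $(\beta,B,H)$. Part (2) is the Bogomolov bound for
that function, and openness follows from Lemma \ref{lem:near}. The usual stability condition
$\sigma_{B,H}$ has central charge $-\int e^{-B-iH}\ch$, for which $\nu=H^2/2>0$.

\subsection{The quantum differential equation}
The solution we use is an exponential integral.

\begin{lem}\label{lem:spiral}
Let $\Imm\lambda>0$. On $[T_0,\infty)$, equation \eqref{eq:qde} has a solution
$h=e^{-x+iy}$, where $x,y$ are continuous real functions vanishing at $T_0$, such that:
\begin{enumerate}
\item $y$ is strictly increasing, and $(-x+iy)/t\to\lambda$ as $t\to\infty$;
\item if $\lambda=(-1+i\delta)/2$, then $0\le y\le\delta x$, and $h$ stays within distance
$\delta$ of the segment $[0,1]$.
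\end{enumerate}
\end{lem}

\begin{proof}
Put $J(t)=\int_0^\infty e^{-ut}(u-\lambda)^{-1}du$ and $I(t)=e^{\lambda t}J(t)$. Then
$tI'=-e^{\lambda t}$, so $I$ solves \eqref{eq:qde}. The integrand of $J$ has argument in
$(0,\pi-\arg\lambda)$ for $u>0$. Hence $J\neq0$, and $I'/I=-1/(tJ)$ has argument in
$(\arg\lambda,\pi)$. Let $h=I/I(T_0)$, so that $-x+iy=\int_{T_0}^t I'/I$. Then $y'>0$, and the
limit in (1) follows from $tJ(t)\to-1/\lambda$. In case (2), the bound on the argument reads
$y'<\delta x'$. Thus $y\le\delta x$ and $|h-e^{-x}|\le ye^{-x}\le\delta xe^{-x}<\delta$.
\end{proof}

\section{Review: gluing stability conditions}

We use only the decomposition $\dD^b(X)=\langle f^*\dD^b(Y),S\rangle$. The left adjoint of
$f^*$ is $q=f_*(-\otimes\oO_X(C))$, and $qS=0$, $qf^*=\mathrm{id}$. Every object $E$ fits into
a triangle
\begin{equation}\label{eq:tri}
 E_S\to E\to f^*qE,
\end{equation}
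where $E_S$ is a direct sum of shifts of the exceptional object $S$. In $\Lambda_X$ we have
$[E]=[f^*qE]-(\ch_1(E).C)[S]$. We choose norms so that $\|E\|^2=\|qE\|^2+(\ch_1(E).C)^2$.

\begin{prop}[{\cite{CP10}}]\label{prop:glue}
Let $\tau\in U(Y)$, and let $w\in\bbC$ satisfy $\Imm w/\pi\in(j,j+1]$ for an integer $j\ge1$.
There is a locally finite pre-stability condition $\sigma(\tau,w)$ on $X$, continuous in
$(\tau,w)$, with the following properties.
\begin{enumerate}
\item Its central charge $Z$ satisfies $Z\circ f^*=Z_\tau$ and $Z(S)=e^w$.
\item $S$ is semistable of phase $\Imm w/\pi$, and $f^*$ sends $\tau$-semistable objects to
semistable objects of the same phase.
\item Its heart consists of the extensions
\begin{equation}\label{eq:ext}
 0\to S[-j]^{\oplus n}\to E\to f^*F\to0,\qquad F\in\pP_\tau(0,1],\ n\ge0 .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Give $\langle S\rangle$ the stability condition in which $S$ has charge $e^w$ and phase
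$\Imm w/\pi$, and call its slicing $\pP_w$. By
\cite[Proposition 2.2, Theorems 3.6 and 4.3]{CP10}, for fixed $a\in(0,1)$ the gluing exists,
has these properties and is continuous on the set of pairs satisfying
\[
 \Hom^{\le0}\bigl(f^*\pP_\tau(b,b+1],\pP_w(b,b+1]\bigr)=0\qquad\text{for }b=0,a .
\]
This vanishing holds whenever $\Imm w/\pi>1+a$. Indeed, $\pP_w(b,b+1]$ is then generated by
$S[-l]$ with $l\ge1$, while $f_*S=\oO_p$ lies in $\pP_\tau(b,b+1]$.
\end{proof}

\section{The gluing region of a blowup surface}

\subsection{A uniform support property}

\begin{lem}\label{lem:mass}
For $\tau\in U(Y)$ there is a least constant $\kappa(\tau)<\infty$ such that
\[
 \|F\|+\dim\Hom(F,\oO_p)\le\kappa(\tau)\,m_\tau(F)\qquad\text{for all }F\in\dD^b(Y).
\]
It depends continuously on $\tau$.
\end{lem}

\begin{proof}
The support property bounds $\|F\|$. Let $L$ be very ample. Tensoring by $L$ preserves the
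connected set $U(Y)$, so it moves $\tau$ a finite distance. Hence there is $c$ with
$m_\tau(F\otimes L^{-1})\le c\,m_\tau(F)$ for all $F$. Choose two sections of $L$ whose common
zero scheme $\Gamma$ is finite and contains $p$ as a reduced point. The Koszul resolution
$L^{-2}\to(L^{-1})^{\oplus2}\to\oO_Y$ of $\oO_\Gamma$ gives
\[
 m_\tau(F\otimes\oO_p)\le m_\tau(F\otimes\oO_\Gamma)\le(1+c)^2m_\tau(F).
\]
The object $F\otimes\oO_p$ is a sum of shifts of $\oO_p$, each of mass $1$, and $\oO_p$ itself
occurs $\dim\Hom(F,\oO_p)$ times. This proves the bound. Finally,
$|\log\kappa(\tau)-\log\kappa(\tau')|\le d(\tau,\tau')$.
\end{proof}

\begin{lem}\label{lem:support}
Assume that $3\kappa(\tau)|e^w|\le1$. Let $E$ be $\sigma(\tau,w)$-stable of phase $\phi$.
\begin{enumerate}
\item If $E$ is not a shift of $S$, then $0\neq qE\in\pP_\tau[\phi,\phi+\frac14]$.
\item $|Z(E)|\ge|e^w|\,\|E\|$.
\end{enumerate}
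Hence (2) holds for all semistable objects, and $\sigma(\tau,w)\in\Stab(X)$.
\end{lem}

\begin{proof}
Consider first any extension \eqref{eq:ext} with no direct summand $S[-j]$. The $n$ components
of its class are linearly independent in $\Ext^1(f^*F,S[-j])=\Hom(F,\oO_p[1-j])$, and this
space is zero unless $j=1$. So $n\le\dim\Hom(F,\oO_p)$, and Lemma \ref{lem:mass} gives
\begin{equation}\label{eq:est}
 \|E\|\le\kappa(\tau)m_\tau(F),\qquad |Z(E)-Z_\tau(F)|=n|e^w|\le\tfrac13m_\tau(F).
\end{equation}

Now let $E$ be stable. Part (2) is clear for shifts of $S$. So we may assume that $E$ lies in
the heart and is not $S[-j]$. Then $F=qE\neq0$, and \eqref{eq:est} applies to $E$. Let $F_+$
and $F_-$ be the first and last HN factors of $F$. As $f^*F_-$ is a quotient of $E$, we have
$\phi^-_\tau(F)\ge\phi$. Take the preimage of $f^*F_+$ in $E$ and split off all summands
$S[-j]$. This leaves a subobject $E_+\subset E$ with $qE_+=F_+$. By \eqref{eq:est} for $E_+$,
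\[
 |Z(E_+)-Z_\tau(F_+)|\le\tfrac13|Z_\tau(F_+)| ,
\]
so the arguments of these two charges differ by less than $\pi/4$. Since
$\arg Z(E_+)\le\pi\phi$, we get $\phi_\tau^+(F)\le\phi+\frac14$. This proves (1). It follows that
$|Z_\tau(F)|\ge\cos(\pi/4)\,m_\tau(F)\ge\frac23m_\tau(F)$. Then \eqref{eq:est} gives
$|Z(E)|\ge\frac13m_\tau(F)\ge|e^w|\,\|E\|$.
\end{proof}

\subsection{Crossing into the geometric chamber}

\begin{thm}\label{thm:cross}
Let $Z_t$, $t\ge T_0$, be a continuous path of normalized central charges on $X$, with
$Z_t(S)=e^{w_t}$ for a continuous function $w_t$. Assume the following.
\begin{enumerate}
\item[(a)] $\Imm w_t$ is strictly increasing, and equals $\pi$ at some $t_1>T_0$.
\item[(b)] $Z_t\in\Omega(X)$ for $t<t_1$.
\item[(c)] For $t\ge t_1$, $Z_t\circ f^*$ is the central charge of some $\tau_t\in U(Y)$, and
$3\kappa(\tau_t)|e^{w_t}|\le1$.
\end{enumerate}
Then $Z_t$ lifts to a continuous path $\sigma_t\in\Stab(X)$ such that $\sigma_t\in U(X)$ for
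$t<t_1$ and $\sigma_t=\sigma(\tau_t,w_t)$ for $t>t_1$.
\end{thm}

\begin{proof}
\emph{Step 1: extension past $t_1$.} For $t>t_1$ put $\sigma_t=\sigma(\tau_t,w_t)$. By
Lemma \ref{lem:support} and Theorem \ref{thm:deform}, the ball of radius $|e^{w_t}|$ about $Z_t$
lifts through $\sigma_t$. These radii are bounded away from $0$ as $t\downarrow t_1$. Lifts of
paths are unique, so $\sigma_t$ extends to a lift of $Z_t$ on $(t_1-\eta,\infty)$ for some $\eta>0$.

We will show that this lift lies in $U(X)$ for $t<t_1$ close to $t_1$. This suffices: by (b) and
Theorem \ref{thm:geom}, it then agrees there with the unique lift of $(Z_t)_{t<t_1}$ to $U(X)$.

\emph{Step 2: stable objects at $t_1$.} Let $\pP$ and $\qQ$ be the slicings of $\sigma_{t_1}$
and $\tau_{t_1}$. By continuity of phases, the finite length abelian category $\pP(1)$ contains
$S$ and all $f^*\oO_y$, $y\in Y$.

Let $A\not\cong S$ be a simple object of $\pP(1)$. By Lemma \ref{lem:near}, it is
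$\sigma_t$-stable for $t$ near $t_1$. Letting $t\downarrow t_1$ in Lemma \ref{lem:support}(1),
we get $0\neq qA\in\qQ[1,\frac54]$. The charge of $qA$ is real, because $Z_{t_1}(A)$ and
$Z_{t_1}(S)$ are. Hence $qA\in\qQ(1)$. So $q$ restricts to an exact functor $\pP(1)\to\qQ(1)$
which kills no simple object other than $S$. Since $qS=0$, the object $S$ is simple.

Put $S'=\oO_C(-1)[1]$. The cohomology sheaves of $f^*\oO_p$ give a triangle
$S'\to f^*\oO_p\to S$, see \cite[Proposition 11.12]{Huy06}. The second map is nonzero, hence
surjective in $\pP(1)$. Thus $S'\in\pP(1)$ and $qS'=\oO_p$.

Let $G$ be $S'$, or $\oO_x=f^*\oO_{f(x)}$ with $x\notin C$. Then $qG$ is simple in $\qQ(1)$, so
exactly one factor in a Jordan--H\"older filtration of $G$ is not $S$. Moreover
$\Hom(S,G)=\Hom(G,S)=0$; here $\Hom(S,S')=\Ext^1(S,S)^*$ by Serre duality. So neither the first
nor the last factor is $S$, and $G$ is simple.

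\emph{Step 3: skyscraper sheaves before $t_1$.} For $x\in C$ there is a nonsplit exact sequence
$0\to S\to\oO_x\to S'\to0$ in $\pP(1)$. So $S$ is the only nonzero proper subobject of $\oO_x$.

Take $t<t_1$ so close to $t_1$ that Lemma \ref{lem:near} applies with $M=1$. For every $x\in X$,
the filtration of $\oO_x$ by its $\sigma_t$-stable factors is then a filtration in $\pP(1)$. If it
is nontrivial, then $x\in C$ and the factors are $S,S'$ in this order. Their phases are close
to $1$ and satisfy $\phi(S)\ge\phi(S')$. But $\Imm Z_t(S)=-\Imm Z_t(S')>0$ by (a), which gives
$\phi(S)<1<\phi(S')$, a contradiction. Hence every $\oO_x$ is $\sigma_t$-stable. Its phase is $1$
since $Z_t(\oO_x)=-1$.
\end{proof}

\section{The noncommutative minimal model program for a point blowup}

\subsection{Quasi-convergent paths}
Let $\sigma_t$ be a continuous path in $\Stab(X)$. For $E\neq0$, let $\phi_t(E)$ be the average of
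the phases of the HN factors of $E$, weighted by mass. Put
$\ell_t(E)=\log m_{\sigma_t}(E)+i\pi\phi_t(E)$ and $\ell_t(E/F)=\ell_t(E)-\ell_t(F)$. The object $E$
is \emph{limit semistable} if $\phi^+_{\sigma_t}(E)-\phi^-_{\sigma_t}(E)\to0$ as $t\to\infty$.

\begin{defi}[{\cite[Definition 2.8]{HLJR}}]\label{def:qc}
The path is \emph{quasi-convergent} if:
\begin{enumerate}
\item every object has a filtration with limit semistable factors $G_1,\dots,G_n$, its
\emph{limit HN factors}, such that $\liminf_{t\to\infty}(\phi_t(G_i)-\phi_t(G_{i+1}))>0$;
\item $\ell_t(E/F)/(1+|\ell_t(E/F)|)$ converges for all limit semistable $E$ and $F$.
\end{enumerate}
\end{defi}

Call limit semistable objects $E,F$ equivalent if $\phi_t(E)-\phi_t(F)$ is bounded. Each class
defines a subcategory, formed by the objects whose limit HN factors lie in that class. Ordered by
growth of the phases, these subcategories form the semiorthogonal decomposition \emph{induced}
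by the path \cite{HLJR}.

\begin{prop}\label{prop:qc}
In Theorem \ref{thm:cross}, assume also that $\tau_t\to\tau_\infty\in U(Y)$ and that
$w_t/t\to\lambda$ with $\Imm\lambda>0$. Then $\sigma_t$ is quasi-convergent and induces
$\langle f^*\dD^b(Y),\oO_C\rangle$. Moreover, $\ell_t(E/F)$ converges whenever $E$ and $F$ are
equivalent.
\end{prop}

\begin{proof}
Consider the triangle \eqref{eq:tri}. By Proposition \ref{prop:glue}(2), the phases of $E_S$ tend
to $+\infty$, while $\phi^\pm_{\sigma_t}(f^*qE)\to\phi^\pm_{\tau_\infty}(qE)$. So the limit
semistable objects are of two kinds: the objects $f^*F$ with $F$ semistable for $\tau_\infty$,
and the objects $S[l]^{\oplus n}$. Refine \eqref{eq:tri} by ordering the shifts in $E_S$ and by
taking the $\tau_\infty$-HN filtration of $qE$. This gives the filtration in
Definition \ref{def:qc}(1).

For objects of the first kind $\ell_t$ converges, and for those of the second kind $\ell_t-w_t$
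is constant. So $\ell_t(E/F)$ converges if $E,F$ are of the same kind, and otherwise
$\ell_t(E/F)/t\to\pm\lambda$. This gives Definition \ref{def:qc}(2), and shows that the two
kinds are the equivalence classes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\emph{Step 1: reduction to $\langle f^*\dD^b(Y),\oO_C\rangle$.}
Note that $\ch_1^{sC}.C=\ch_1.C+s\ch_0$. Tensoring by $\oO_X(-kC)$ takes the two decompositions
\eqref{eq:sod} of index $0$ to those of index $k$. It replaces $s$ by $s-k$ in \eqref{eq:path}.

The duality $\bbD=R\mathcal{H}om(-,\oO_X)[2]$ acts isometrically on $\Stab(X)$. It sends $(Z,\pP)$
to the stability condition with charge $\overline{Z\circ\bbD}$ and slicing
$\phi\mapsto\bbD\pP(2-\phi)$. Since $\bbD\oO_C=\oO_C(-1)[1]$, it exchanges the two decompositions
of index $0$. It replaces $(\lambda,g,s)$ by $(\bar\lambda,-\bar g,-\bar s)$.

Both operations preserve $U(X)$, the function $\nu$ and quasi-convergence, and they are compatible
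with induced decompositions. Both commute with adding a real multiple of $\ch_0$ to $Z$. So it is
enough to treat $\langle f^*\dD^b(Y),\oO_C\rangle$, provided that we prove part (1) for any
prescribed $s$.

\emph{Step 2: a segment of central charges.}
Let $z=Z_\sigma(S)$, so that $\Imm z=H.C>0$. For $\zeta\in\bbC$ put
\[
 Z^\zeta=Z_\sigma+(1-\zeta)z\,(\ch_1.C+s\ch_0).
\]
Then $Z^1=Z_\sigma$ and $Z^\zeta(S)=\zeta z$. Write $\alpha_\zeta,\beta_\zeta,B_\zeta,H_\zeta$ for
the parameters of $Z^\zeta$ in \eqref{eq:Z}. We have $H_\zeta=f^*\omega-\Imm(\zeta z)C$, where
$\omega=f_*H$ is ample by the Nakai--Moishezon criterion. If $0<\Imm(\zeta z)\le\Imm z$, then
$H_\zeta$ lies between the ample class $H$ and the nef class $f^*\omega$, and is ample. We want
\begin{equation}\label{eq:seg}
 Z^\zeta\in\Omega(X)\ \text{ for }0<\zeta\le1,\qquad\text{and}\qquad\nu(Z^0)>0 .
\end{equation}

Let $\sigma$ be arbitrary, and take $s=a/z$ with $a\ge0$. The effect of $a$ is to add
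$(1-\zeta)a\ch_0$ to $Z^\zeta$. As $\Omega(X)$ is open, there is $\eta\in(0,1)$ such that
$Z^\zeta\in\Omega(X)$ for $\zeta\in[1-\eta,1]$ and $a=0$. By Theorem \ref{thm:geom}(1), the same
holds for all $a\ge0$. For large $a$ we also have $\nu(Z^\zeta)>0$ on $[0,1-\eta]$. So
\eqref{eq:seg} holds by Theorem \ref{thm:geom}(2).

For parts (1) and (2), it suffices to have $\nu(Z^\zeta)>0$ on $[0,1]$. If $s$ is prescribed, then
$\nu(Z^\zeta)-\alpha$ is continuous in $\zeta$ and independent of $\alpha$, so any large $\alpha$
works. For (2) take $s=-\frac12$. Since $Z^0(S)=0$, we have $B_0.C=\frac12$ and $H_0.C=0$. It
follows that, for $u\in\bbR$ and $\zeta\in[0,1]$,
\[
 2\alpha_\zeta+(B_\zeta+uH_\zeta)^2-2u\beta_\zeta
 =2\alpha_0+(B_0+uH_0)^2-2u\beta_0-\zeta^2(\Ree z+u\Imm z)^2 .
\]
The minimum of the left side over $u$ is $2\nu(Z^\zeta)$. Hence $\nu(Z^\zeta)\ge\nu(Z_\sigma)>0$.

\emph{Step 3: a spiral close to the segment.}
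Assume \eqref{eq:seg}. The central charge $Z^0\circ f^*$ on $Y$ has parameters
$(\alpha_0,\beta_0,f_*B_0,\omega)$, so
\[
 \nu(Z^0\circ f^*)=\nu(Z^0)+\tfrac12(B_0.C)^2>0 .
\]
By Theorem \ref{thm:geom} and the continuity of $\nu$ and $\kappa$, there is $\rho>0$ such that the
following hold for $|\zeta|<\rho$:
\begin{itemize}
\item $Z^\zeta\circ f^*$ is the central charge of some $\tau^\zeta\in U(Y)$, and
$3\kappa(\tau^\zeta)|\zeta z|\le1$;
\item $Z^\zeta\in\Omega(X)$ if $\Imm(\zeta z)>0$.
\end{itemize}
The set $N=\{|\zeta|<\rho\}\cup\{\zeta: Z^\zeta\in\Omega(X)\}$ is an open neighborhood of $[0,1]$.
Choose $\delta\in(0,1)$ so small that $N$ contains the $\delta$-neighborhood of $[0,1]$ and
$e^{-(\pi-\arg z)/\delta}<\rho$. Let $\lambda=(-1+i\delta)/2$, take $h=e^{-x+iy}$ from
Lemma \ref{lem:spiral}, and put
\[
 Z_t=Z^{h(t)},\qquad g(t)=z(1-h(t)),\qquad w_t=\log z-x(t)+iy(t),
\]
where $\arg z=\Imm\log z\in(0,\pi)$. Then $g$ solves \eqref{eq:qde}, the path $Z_t$ has the form
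\eqref{eq:path}, and $Z_{T_0}=Z_\sigma$.

We check the hypotheses of Theorem \ref{thm:cross}. Lemma \ref{lem:spiral}(1) gives (a). For
$t<t_1$ we have $h(t)\in N$ and $\Imm(h(t)z)>0$, which gives (b). For $t\ge t_1$ we have
$\delta x\ge y\ge\pi-\arg z$. Hence $|h(t)|<\rho$, which gives (c). So $Z_t$ lifts to a path starting in
$U(X)$, and it starts at $\sigma$ by Theorem \ref{thm:geom}. Finally $\tau^{h(t)}\to\tau^0$ and
$w_t/t\to\lambda$, so Proposition \ref{prop:qc} completes the proof. \qed

\subsection{Remarks on the parameters}
This subsection is not used in the proof above.

\begin{rmk}
The paths in \cite{Kar24} have $\Ree\lambda>0$. If we may choose the starting point, then every
$\lambda$ with $\Imm\lambda>0$ induces $\langle f^*\dD^b(Y),\oO_C\rangle$, with $s=0$. Fix
$\tau\in U(Y)$ with $\nu(Z_\tau)>\frac18$, and define $Z_t$ by $Z_t\circ f^*=Z_\tau$ and
$Z_t(S)=e^{w_t}=i\varepsilon h(t)$, where $\Imm w_{T_0}=\pi/2$. As $\varepsilon\downarrow0$, we have
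$\nu(Z_t)\to\nu(Z_\tau)-\frac18$ uniformly on bounded intervals. So for small $\varepsilon$,
conditions (a) and (b) hold, and (c) holds while $\Imm w_t\le2\pi$. After that time the extensions
\eqref{eq:ext} split, so the support property holds without the inequality in (c). The proofs of
Theorem \ref{thm:cross} and Proposition \ref{prop:qc} then apply unchanged.
\end{rmk}

We end by showing that $s=0$ is not possible for all starting points and decompositions.

\begin{prop}\label{prop:counter}
Let $Y$ be an abelian surface, and let $\sigma=\sigma_{0,H}$ for a real ample class $H$ on $X$ with
$H^2=2$. For no function $g$ does $Z_t=Z_\sigma+g(t)\ch_1.C$ lift to a quasi-convergent path inducing
$\langle\dD_1,\oO_C(1)\rangle$.
\end{prop}

\begin{proof}
Suppose that there is such a path. The limit HN factors of $\oO_C(1)$ are sums of shifts of
$\oO_C(1)$, so $\oO_C(1)$ is limit semistable.

We claim that $L=\oO_X(-C)$ is limit semistable too. Otherwise its last limit HN factor $G$ gives a
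triangle $A\to L\to G$ of nonzero objects in $\dD_1\simeq\dD^b(Y)$, with
$\Hom^{\le0}(A,G)=\Hom^{<0}(G,G)=0$. Since $Y$ has trivial canonical bundle, Mukai's lemma
\cite[Lemma 2.7]{HMS08} applies to such a triangle and gives
\[
 \dim\Ext^1(A,A)+\dim\Ext^1(G,G)\le\dim\Ext^1(L,L)=2 .
\]
Each term on the left is even by Serre duality, and nonzero because an abelian surface has no
nonzero rigid objects \cite[Lemma 15.1]{Bri08}. This proves the claim.

Now $\ch(L)+\ch(\oO_C(1))=(1,0,1)$ and $Z_\sigma=-\ch_2+iH.\ch_1+\ch_0$. Hence
$Z_t(L)=-Z_t(\oO_C(1))$ for all $t$. For a limit semistable object $E$ and large $t$, the charge
$Z_t(E)$ is nonzero and has a continuous argument in
$[\pi\phi^-_{\sigma_t}(E),\pi\phi^+_{\sigma_t}(E)]$. For $L$ and $\oO_C(1)$ these arguments differ by a
constant. So the two objects are equivalent, although they lie in different components. This is a
contradiction.
\end{proof}

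\end{document}
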